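\documentclass[10pt]{article}
\usepackage{amsfonts, amsmath, amssymb}
\usepackage[english]{babel}

\newcommand{\I}[1]{\mathbb{I}\{#1\}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{rem}{Remark}[section]

\newenvironment{proof}{\par\noindent{\bf Proof:}}{\hfill$\blacksquare$\par}
\newenvironment{Aproof}[2]{\par\noindent{\bf Proof of #1 #2:}}{\hfill$\blacksquare$\par}

\numberwithin{equation}{section}

\begin{document}

\title{Metastability of Small Noise L\'evy-Driven Diffusions:\\ a Short Proof by Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short elementary proof of the theorem of Imkeller and Pavlyukevich that a
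one-dimensional gradient system under small L\'evy noise with regularly varying tails converges,
after a change of the time scale, to a Markov chain on the minima of its potential. The solution
is compared path by path with a finite Markov chain driven by the same jumps. No exit or
transition times have to be estimated. The potential only needs to be continuously
differentiable, its extrema may be degenerate, and no growth rate at infinity is required.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is concerned with the proof of metastability for systems with heavy-tailed noise.
A particle which slides down a multi-well potential on the line comes to rest at the bottom of
the well where it was released. Under a random force of small intensity $\e$ it still spends
almost all its time near the minima, but now and then it changes wells. An observer with a
sufficiently slow clock sees only these changes, and one expects them to form a Markov chain.

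For Brownian noise the particle has to climb the barriers between the wells. This takes
exponentially long times, which are described by the theory of Freidlin and Wentzell \cite{FW98}.
The limiting chain for two wells was found by Kipnis and Newman \cite{KN85}.

A L\'evy noise with regularly varying tails carries the particle into another well by a single
jump. The waiting times are then polynomial in $1/\e$, and the widths of the wells matter instead
of their depths. Following their work \cite{IP06} on the exit problem, Imkeller and Pavlyukevich
proved convergence to a Markov chain in \cite[Theorem 1]{IP08}. They cut the jumps of the
perturbation at a level $\e^{1-\rho}$, $\rho\in(1/2,1)$. Between the jumps above this level they
confine the solution to a polynomially thin tube around the deterministic trajectory, by means of
an expansion in $\e$ and comparison with Riccati equations. A summation over the number of jumps
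gives the law of the exit time from a well. Separate arguments then treat the neighbourhoods of
the maxima, the transition times and the position at a fixed time.

The result has since been extended to reaction--diffusion equations by Debussche, H\"ogele and
Imkeller \cite{DHI13}, to multidimensional systems with multiplicative noise by H\"ogele and
Pavlyukevich \cite{HP15}, and to stochastic gradient descent by Wang, Oh and Rhee
\cite{WOR22,WR25}. All proofs known to us solve the exit problem first. Thus \cite{HP15} rests on
the exit theorem of \cite{HP14}, and \cite{WR25} rests on that of \cite{WR23}, which is in turn
derived from locally uniform sample path large deviations.

Here we prove the theorem of \cite{IP08} without solving the exit problem. We construct a Markov
chain directly from the noise: add each jump to the current minimum, and move at once to the
bottom of the well so reached. The rates of this chain are explicit and visibly converge.
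To compare it with the solution, we cut the jumps at a small level which does \textit{not} depend
on $\e$. The expected number of big jumps in the whole period of observation then stays bounded.
So we need no rates for the errors made at these jumps, and all neighbourhoods and relaxation
times can be chosen independent of $\e$. Moreover, with probability close to one no big jump lands
near a maximum or far away, and the dynamics in those regions need not be studied at all.

The separate ingredients have well known origins. The splitting of the noise and the single jump
mechanism are those of \cite{IP06,IP08}, and the rates are written in terms of a limit measure as
in \cite{HP15}. An auxiliary process on the minima also occurs in \cite{IP08}, but it is read off
from the solution and is not Markov. Cutting the rescaled jumps at a fixed level is customary in
heavy-tailed large deviations, see \cite{HLMS05,WOR22,WR23}. Lemma~\ref{l:noise} uses the classical
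argument by which a L\'evy process with bounded jumps has all moments \cite[Theorem I.34]{Pro04}.
Lemma~\ref{l:det} is a one-dimensional instance of a principle from stochastic approximation
\cite{KC78,BH96}: an attractor withstands perturbations which are small on each time window of
fixed length. Replacing a strong drift by the projection along its flow is familiar from
Katzenberger \cite{Kat91}. Our contribution is to combine these ideas into a coupling which makes
the exit time analysis unnecessary.

\section{Object of study and main result}

We study the equation
\begin{equation}
\label{eq:main}
X^\e_t=x-\int_0^t U'(X^\e_s)\,ds+\e L_t,\qquad t\geq 0,
\end{equation}
as $\e\downarrow 0$. By a solution we mean any real-valued process with c\`adl\`ag paths which is
defined on the same probability space as $L$ and satisfies \eqref{eq:main} almost surely.

\medskip
\noindent
Assumptions on $L$:
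\begin{enumerate}
\item[\textbf{L1}]
$L$ is a L\'evy process with Gaussian variance $d\geq 0$, L\'evy measure $\nu$, where
$\int\min\{y^2,1\}\,\nu(dy)<\infty$, and drift $\mu\in\R$ relative to the truncation
$\I{|y|\leq 1}$. For $u>0$ we write
\[
H_+(u)=\nu((u,\infty)),\qquad H_-(-u)=\nu((-\infty,-u)),\qquad H(u)=H_-(-u)+H_+(u).
\]
\item[\textbf{L2}]
$H_+$ is regularly varying at infinity with index $-r$, $r>0$ (see Appendix~\ref{a:rv}).
\item[\textbf{L3}]
$H_-(-u)/H_+(u)\to\kappa\in[0,\infty)$ as $u\to\infty$.
\end{enumerate}
\noindent
Assumption on $U$:
\begin{enumerate}
\item[\textbf{U}]
$U\in\mathcal{C}^1(\R)$, and there are points
$-\infty=s_0<m_1<s_1<\dots<s_{n-1}<m_n<s_n=+\infty$ such that in each well
$\Omega^i=(s_{i-1},s_i)$ we have $(y-m_i)U'(y)>0$ for $y\neq m_i$.
\end{enumerate}

We put $h_\e=H(1/\e)$ and define $\pi\colon\R\to\{m_1,\dots,m_n\}$ by $\pi(y)=m_i$ for
$s_{i-1}<y\leq s_i$.

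\begin{theorem}
\label{th:main}
Let $x\notin\{s_1,\dots,s_{n-1}\}$ and let $X^\e$ solve \eqref{eq:main}. Then for all
$0<t_1<\dots<t_p$
\begin{equation}
\big(X^\e_{t_1/h_\e},\dots,X^\e_{t_p/h_\e}\big)\stackrel{\mathcal{D}}{\to}
\big(Y_{t_1},\dots,Y_{t_p}\big),\qquad\e\downarrow 0,
\end{equation}
where $Y$ is the Markov chain on $\{m_1,\dots,m_n\}$ with $Y_0=\pi(x)$ and generator $Q=(q_{ij})$,
\begin{equation}
\label{eq:q}
\begin{aligned}
q_{ij}&=\frac{\kappa\I{j<i}+\I{j>i}}{1+\kappa}
\left||s_{j-1}-m_i|^{-r}-|s_j-m_i|^{-r}\right|,\qquad j\neq i,\\
q_{ii}&=-\sum_{j\neq i}q_{ij}=-\frac{\kappa|s_{i-1}-m_i|^{-r}+|s_i-m_i|^{-r}}{1+\kappa},
\end{aligned}
\end{equation}
with the convention $\infty^{-r}=0$.
\end{theorem}

This is Theorem 1 of \cite{IP08}. (The time $t=0$ has to be left out there as well, since
$X^\e_0=x$.) In \cite{IP08} it is assumed in addition that $U$ is $\mathcal{C}^3$ on a large
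interval, that its extrema are non-degenerate and that $|U'|$ grows superlinearly. We use none of
this, nor do we use uniqueness or the Markov property of $X^\e$.

For example, let $U'(y)=y^3(y^2-1)^3/(1+y^{10})$. The minima $\pm1$ and the maximum $0$ are
degenerate, and the drift vanishes at infinity. For symmetric stable noise,
$\nu(dy)=|y|^{-1-\alpha}dy$, we have $h_\e=2\e^\alpha/\alpha$, and the limit switches between $-1$
and $1$ at rate $1/2$.

\begin{rem}
{\rm The sign condition in \textbf{U} says that $\Omega^i$ is the domain of attraction of $m_i$.
This is part of the setting of \cite{IP08}, and it cannot be omitted. If a smooth $U$ had a further
critical point $x\in(m_i,s_i)$, and $L$ were a compound Poisson process with positive jumps, then
the solution started at $x$ would never go below $x$.}
\end{rem}

Section~\ref{s:onewell} shows that the small jumps do not prevent relaxation to the bottom of a
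well. In Section~\ref{s:chain} we construct the chain driven by the big jumps, and in
Section~\ref{s:meta} we compare it with $X^\e$. Apart from the elementary facts in
Appendix~\ref{a:rv}, we rely only on the L\'evy--It\^o decomposition, the strong Markov property of
L\'evy processes and Kolmogorov's maximal inequality.

\section{One-well dynamics under the small jumps\label{s:onewell}}

\subsection{Estimate for the small jump component}

Let $J^\e_t=\e(L_t-L_{t-})$. Given a level $\eta\in(0,1]$, we call a jump \textit{big} if
$|J^\e_t|>\eta$. Removing the big jumps from $\e L$ leaves the L\'evy process
\begin{equation}
\xi^\e_t=\e L_t-\sum_{0<s\leq t}J^\e_s\,\I{|J^\e_s|>\eta}.
\end{equation}

\begin{lemma}
\label{l:noise}
Let $\delta>0$. For every sufficiently small $\eta>0$ and every $t>0$,
\begin{equation}
\P\Big(|\xi^\e_v-\xi^\e_u|\leq\delta(1+v-u)\ \text{ for all }\ 0\leq u\leq v\leq t/h_\e\Big)\to 1,
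\qquad\e\downarrow 0.
\end{equation}
\end{lemma}

\begin{proof}
Fix $0<a<\min\{r,1\}$, an integer $k>r/a$, and $\eta\leq\min\{1,\delta/(6k)\}$. For $\e\leq\eta$
the L\'evy--It\^o decomposition gives
\[
\E\xi^\e_1=\e\mu+\int_{1<|y|\leq\eta/\e}\e y\,\nu(dy),\qquad
\Var\xi^\e_1=\e^2\Big(d+\int_{|y|\leq1}y^2\,\nu(dy)\Big)+\int_{1<|y|\leq\eta/\e}(\e y)^2\,\nu(dy).
\]
Both are $O(\e^a)$, because $(\e y)^2\leq|\e y|\leq\e^a|y|^a$ for $|\e y|\leq 1$, and
$\int_{|y|>1}|y|^a\,\nu(dy)<\infty$ by \eqref{eq:rv}. Let $\sigma_0=0$ and
$\sigma_j=\inf\{s>\sigma_{j-1}:|\xi^\e_s-\xi^\e_{\sigma_{j-1}}|>\eta\}$. As soon as
$|\E\xi^\e_1|\leq\eta/2$, Kolmogorov's inequality yields
\[
\P(\sigma_1<1)\leq\P\Big(\sup_{s\leq1}|\xi^\e_s-\E\xi^\e_s|>\frac{\eta}{2}\Big)
\leq\frac{4\Var\xi^\e_1}{\eta^2}=O(\e^a).
\]
The jumps of $\xi^\e$ are at most $\eta$ in modulus, so $|\xi^\e_s|\leq 2k\eta\leq\delta/3$ for
$s\leq\sigma_k$. By the strong Markov property and \eqref{eq:rv},
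\begin{equation}
\P\Big(\sup_{s\leq1}|\xi^\e_s|>\frac{\delta}{3}\Big)\leq\P(\sigma_k<1)\leq\P(\sigma_1<1)^k
=O(\e^{ka})=o(h_\e).
\end{equation}
Hence, with probability tending to $1$, we have $\sup_{s\leq1}|\xi^\e_{j+s}-\xi^\e_j|\leq\delta/3$
for all integers $0\leq j\leq t/h_\e$. On this event, passing from $u$ to $v$ through the integers
$\lfloor u\rfloor,\dots,\lfloor v\rfloor$, we get
$|\xi^\e_v-\xi^\e_u|\leq(\lfloor v\rfloor-\lfloor u\rfloor+2)\delta/3\leq\delta(1+v-u)$.
\end{proof}

\subsection{Relaxation to the minimum}

The next Lemma is deterministic.

\begin{lemma}
\label{l:det}
Let $C\subset\R\setminus\{s_1,\dots,s_{n-1}\}$ be compact and let $\Delta>0$. There are
$\delta,T>0$ with the following property. If $\theta\geq T$, and $z$ is a c\`adl\`ag function on
$[0,\theta]$ with $z_0\in C$ and
\begin{equation}
\label{eq:pseudo}
\Big|z_v-z_u+\int_u^vU'(z_s)\,ds\Big|\leq\delta(1+v-u),\qquad 0\leq u\leq v\leq\theta,
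\end{equation}
then $|z_\theta-\pi(z_0)|\leq\Delta$.
\end{lemma}

\begin{proof}
We may treat each well and each of the two one-sided bounds separately, and then take the smallest
$\delta$ and the largest $T$. By translation and reflection it suffices to prove
$z_\theta\leq\Delta$ for $z_0\in C\cap\Omega^i$, where $m_i=0$. Decreasing $\Delta$ if necessary,
choose $b\in[2\Delta,s_i)$ such that the compact set $C\cap\Omega^i$ lies in $(-\infty,b-\Delta]$.
By Assumption~\textbf{U} there is $\delta\in(0,\Delta/2]$ such that $U'\geq2\delta$ on
$[\Delta/2,b]$. Put $T=b/\delta$.

We claim that if $v\leq\theta$ and $z\leq b$ on $[0,v)$, then
\begin{equation}
\label{eq:bound}
z_v\leq\max\{z_0-\delta v,\Delta/2\}+\delta.
\end{equation}
If $z>\Delta/2$ on $[0,v]$, then \eqref{eq:pseudo} gives $z_v\leq z_0-2\delta v+\delta(1+v)$, as
required. Otherwise let $u=\sup\{s\leq v:z_s\leq\Delta/2\}$, so that $U'(z_s)\geq2\delta$ for
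$s\in(u,v)$. Take times $u_j\leq u$ with $u_j\to u$ and $z_{u_j}\leq\Delta/2$. Applying
\eqref{eq:pseudo} on $[u_j,v]$ and letting $j\to\infty$, we get
$z_v\leq\Delta/2-2\delta(v-u)+\delta(1+v-u)\leq\Delta/2+\delta$. This proves the claim.

The right-hand side of \eqref{eq:bound} is less than $b$. So $z$ never exceeds $b$, since at
$v=\inf\{s:z_s>b\}$ right continuity would give $z_v\geq b$. Thus \eqref{eq:bound} holds for
$v=\theta$. As $z_0-\delta\theta\leq0$, it gives $z_\theta\leq\Delta$.
\end{proof}

\section{Transitions generated by the big jumps\label{s:chain}}

Define the measures
\[
\nu_\e(B)=\frac{\nu(\{y:\e y\in B\})}{h_\e},\qquad
\nu_0(dy)=\frac{\kappa\I{y<0}+\I{y>0}}{1+\kappa}\,\frac{r\,dy}{|y|^{1+r}}.
\]
By \textbf{L2} and \textbf{L3}, for $u>0$ we have $\nu_\e((u,\infty))\to u^{-r}/(1+\kappa)$ and
$\nu_\e((-\infty,-u))\to\kappa u^{-r}/(1+\kappa)$. These limits are continuous in $u$, so they are
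the same for closed half-lines. Taking differences, we obtain
\begin{equation}
\label{eq:nu}
\nu_\e(B)\to\nu_0(B)<\infty,\qquad\e\downarrow0,
\end{equation}
whenever $B$ is a finite union of intervals and is bounded away from $0$.

Let $Y^\e$ be the piecewise constant process on $\{m_1,\dots,m_n\}$ given by
\begin{equation}
\label{eq:Y}
Y^\e_0=\pi(x),\qquad Y^\e_t=\pi(Y^\e_{t-}+J^\e_t),\quad t>0.
\end{equation}
Jumps of modulus less than $\Delta_0=\min_i\min\{1,m_i-s_{i-1},s_i-m_i\}$ have no effect in
\eqref{eq:Y}. The other jumps arrive at the times of a Poisson process, and their sizes are i.i.d.\
and independent of these times. So $Y^\e$ is well defined, and it is a Markov chain which passes
from $m_i$ to $m_j\neq m_i$ at rate $\nu(\{y:\pi(m_i+\e y)=m_j\})$.

\begin{lemma}
\label{l:chain}
The finite-dimensional distributions of $(Y^\e_{t/h_\e})_{t\geq0}$ converge to those of $Y$.
\end{lemma}

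\begin{proof}
Let $Q^\e$ be the generator of the rescaled chain. By \eqref{eq:nu}, for $j\neq i$,
\[
q^\e_{ij}=\nu_\e\big(\pi^{-1}(m_j)-m_i\big)\to\nu_0\big((s_{j-1}-m_i,s_j-m_i)\big)=q_{ij}.
\]
Hence $Q^\e\to Q$ and $e^{tQ^\e}\to e^{tQ}$ for all $t\geq0$, and both chains start at $\pi(x)$.
\end{proof}

\section{The coupling. Proof of Theorem \ref{th:main}\label{s:meta}}

\begin{prop}
\label{p:couple}
Under the conditions of Theorem~\ref{th:main}, for every $t>0$,
\begin{equation}
X^\e_{t/h_\e}-Y^\e_{t/h_\e}\to0\quad\text{in probability},\qquad\e\downarrow0.
\end{equation}
\end{prop}

\begin{proof}
\textbf{Step 1. Constants.} Let $\Delta>0$ be so small that $x,m_1,\dots,m_n$ are interior points of
\[
D_\Delta=\{y:\ |y|\leq1/\Delta\ \text{ and }\ |y-s_j|\geq2\Delta\ \text{ for }\ 1\leq j\leq n-1\}.
\]
The compact set $C=D_\Delta+[-\Delta,\Delta]$ contains none of the $s_j$, and
\begin{equation}
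\label{eq:DC}
y\in D_\Delta,\ |y'-y|\leq\Delta\qquad\Longrightarrow\qquad y'\in C,\ \pi(y')=\pi(y).
\end{equation}
Take $\delta$ and $T$ from Lemma~\ref{l:det}, and then $\eta<\Delta_0$ from Lemma~\ref{l:noise}.
None of these constants depends on $\e$.

\medskip\noindent
\textbf{Step 2. Three events.} Put $N=t/h_\e$, and let $\e$ be so small that $N>T$. The times
$\tau_1<\tau_2<\cdots$ of the big jumps form a Poisson process of intensity $\beta_\e=H(\eta/\e)$,
and $\beta_\e=O(h_\e)$ by \eqref{eq:nu}. Let $\tau_0=0$ and $W_k=J^\e_{\tau_k}$, and let $M$ be the
number of big jumps in $[0,N]$. Consider the events
\begin{align*}
E_1&=\{|\xi^\e_v-\xi^\e_u|\leq\delta(1+v-u)\text{ for all }0\leq u\leq v\leq N\},\\
E_2&=\{\tau_{k+1}-\tau_k>T\text{ for all }0\leq k<M,\text{ and }N-\tau_M>T\},\\
E_3&=\{m_j+W_k\in D_\Delta\text{ for all }1\leq j\leq n\text{ and }1\leq k\leq M\}.
\end{align*}
By Lemma~\ref{l:noise}, $\P(E_1^c)\to0$. Since $\tau_{k+1}-\tau_k$ is exponentially distributed and
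independent of $\tau_k$,
\[
\P(E_2^c)\leq\sum_{k\geq0}\P(\tau_k\leq N)\,\beta_\e T+\beta_\e T=(2+\beta_\e N)\beta_\e T\to0.
\]
Finally, the expected number of jumps of $\e L$ in $[0,N]$ with size in a set $B$ is $t\nu_\e(B)$.
So by \eqref{eq:nu}
\[
\P(E_3^c)\leq t\sum_{j=1}^n\nu_\e(D_\Delta^c-m_j)\to t\sum_{j=1}^n\nu_0(D_\Delta^c-m_j)=:g(\Delta).
\]
As $\Delta\downarrow0$, the sets $D_\Delta^c-m_j$, which have finite $\nu_0$-measure, decrease to
finite sets. Since $\nu_0$ has no atoms, $g(\Delta)\to0$.

\medskip\noindent
\textbf{Step 3. Comparison of the paths.} On $E_1\cap E_2\cap E_3$ we show by induction on
$k=0,\dots,M$ that
\begin{equation}
\label{eq:ind}
X^\e_{\tau_k}\in C\qquad\text{and}\qquad\pi(X^\e_{\tau_k})=Y^\e_{\tau_k}.
\end{equation}
This is clear for $k=0$. Suppose it holds for some $k\leq M$. On $[\tau_k,\tau_{k+1})$ the chain
$Y^\e$ is constant because $\eta<\Delta_0$, and $\e L$ has the same increments as $\xi^\e$. By
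\eqref{eq:main} and the definition of $E_1$, the path $z_s=X^\e_{\tau_k+s}$ therefore satisfies
\eqref{eq:pseudo} with $\theta=v-\tau_k$, for any $v\in[\tau_k,\tau_{k+1})$ with $v\leq N$.
Lemma~\ref{l:det} gives
\begin{equation}
\label{eq:close}
|X^\e_v-Y^\e_v|\leq\Delta\qquad\text{for }\ \tau_k+T\leq v<\tau_{k+1},\quad v\leq N.
\end{equation}
If $k<M$, then on $E_2$ we may let $v\uparrow\tau_{k+1}$, and we obtain
\[
\big|X^\e_{\tau_{k+1}}-(Y^\e_{\tau_k}+W_{k+1})\big|=\big|X^\e_{\tau_{k+1}-}-Y^\e_{\tau_k}\big|
\leq\Delta.
\]
On $E_3$ the point $Y^\e_{\tau_k}+W_{k+1}$ lies in $D_\Delta$, and by \eqref{eq:Y} its image under
$\pi$ is $Y^\e_{\tau_{k+1}}$. So \eqref{eq:DC} yields \eqref{eq:ind} for $k+1$, and the induction is
complete.

For $k=M$, on $E_2$ we may take $v=N$ in \eqref{eq:close}. Hence $|X^\e_N-Y^\e_N|\leq\Delta$ on
$E_1\cap E_2\cap E_3$. By Step 2, for any $\gamma>0$ and all sufficiently small $\Delta<\gamma$,
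\[
\limsup_{\e\downarrow0}\P\big(|X^\e_{t/h_\e}-Y^\e_{t/h_\e}|>\gamma\big)\leq g(\Delta).
\]
It remains to let $\Delta\downarrow0$.
\end{proof}

\bigskip

\begin{Aproof}{Theorem}{\ref{th:main}}
By Proposition~\ref{p:couple}, the difference of the vectors $(X^\e_{t_j/h_\e})_{j\leq p}$ and
$(Y^\e_{t_j/h_\e})_{j\leq p}$ tends to $0$ in probability. By Lemma~\ref{l:chain}, the second vector
converges in law to $(Y_{t_j})_{j\leq p}$. Hence so does the first.
\end{Aproof}

\appendix

\section{Regular variation\label{a:rv}}

A positive measurable function $f$ is regularly varying at infinity with index $-r$ if
$f(\lambda u)/f(u)\to\lambda^{-r}$ as $u\to\infty$, for every $\lambda>0$. In this case $u^cf(u)$
tends to $0$ for $c<r$ and to $\infty$ for $c>r$, see \cite[Proposition 1.5.1]{BGT87}.
By \textbf{L2} and \textbf{L3} this applies to $H\sim(1+\kappa)H_+$. Consequently, for $0<a<r<c$,
\begin{equation}
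\label{eq:rv}
\int_{|y|>1}|y|^a\,\nu(dy)=H(1)+\int_1^\infty au^{a-1}H(u)\,du<\infty
\qquad\text{and}\qquad\e^c=o(h_\e),\quad\e\downarrow0.
\end{equation}

\end{document}
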